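\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of Mironov's theorem on Hamiltonian-minimal
Lagrangian surfaces in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Mironov's paper
\cite[Theorem 2]{M}. The theorem says that certain Lagrangian surfaces
in $\CP^2$, built from a Baker--Akhiezer function, have a linear
Lagrangian angle and are Hamiltonian-minimal, and that one more symmetry
makes them minimal.

Hamiltonian minimality, introduced by Oh \cite{O}, means that the volume
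is stationary under compactly supported Hamiltonian deformations. Hunter
and McIntosh \cite{HM} classified the tori in $\CP^2$ with this property
by loop group methods. The construction of \cite{M} is different: it
adapts Krichever's residue method for orthogonal coordinates \cite{K}.

The proof in \cite{M} takes residues of ten differentials. Six give the
Hermitian products of the lift $\varphi$ of the surface and its first
derivatives. Three give the coefficients of a Schr\"odinger equation,
which the moving frame equations relate to the Lagrangian angle. One
gives conformality. The closest later work is \cite{M2}, extended to
$\CP^n$ by Rybnikov \cite{Ry}. It treats diagonal metrics, keeps the
first six calculations, and uses the frame equations and four more
differentials to find Christoffel symbols. For $l=0$ (see section 3.1),
the formula for the angle proved below is implicit in
\cite[Lemmas 1 and 3]{M2}.

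Our approach is to compute the Hermitian product of the values of
$\varphi$ at \emph{two different points}. One application of the residue
theorem gives
$$
 \langle\varphi(u),\varphi(v)\rangle=1-\sum_{j=1}^2 f_j(u)f_j(v)
 \Bigl(\frac{c_j}{2}\xi_j^2+\frac{ia_j}{6}\xi_j^3\Bigr)+O(|\xi|^4),
 \qquad \xi=u-v,
$$
with real functions $f_j$ and constants $c_j,a_j$. The terms of order
zero and one say that the surface is Lagrangian, those of order two give
the metric, and those of order three give the angle. This formula
replaces nine of the ten residue calculations. No frame equations,
Schr\"odinger equation or Christoffel symbols are needed.

Pairing Baker--Akhiezer functions at different times is the idea behind
the bilinear identities of soliton theory \cite{DJKM}. What is
contributed here is its use to read off the geometry of the surface.
Three short steps are the same as in \cite{M} and are proved again: the
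reality of the Baker--Akhiezer function, the Veselov--Novikov argument
\cite{VN} for conformality, and the parity argument for minimality.

One defect of the statement should be pointed out. On a smooth connected
curve, two of the hypotheses of \cite{M}, called (A) and (C) below, are
incompatible, so the theorem read literally is vacuous. \emph{Our proof
makes no use of this.} It obtains the linear angle and the minimality
statement without (C), from hypotheses that do hold on smooth curves. It
also applies to a reducible curve, where it gives a Hamiltonian-minimal
surface that is not minimal.

Section 2 recalls the Lagrangian angle, and section 3 contains the
proof. Section 4, which the proof does not need, examines the hypotheses
and gives examples.

\section{The Lagrangian angle of a surface in $\CP^2$}

Write $u=(u_1,u_2)=(x,y)$, $\partial_j=\partial/\partial u_j$ and
$\langle z,z'\rangle=\sum_n z_n\bar z'_n$. Let $D\subset{\mathbb R}^2$ be
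a domain and let ${\cal H}:S^5\to\CP^2$ be the Hopf projection. Consider
a smooth map $\varphi:D\to S^5\subset{\mathbb C}^3$ such that
$\varphi,\varphi_x,\varphi_y$ are nonzero and pairwise Hermitian
orthogonal. Then ${\cal H}\circ\varphi$ is an immersed Lagrangian surface
$\Sigma$ with metric $|\varphi_x|^2dx^2+|\varphi_y|^2dy^2$. Its
\emph{Lagrangian angle} is
$$
 \beta=\arg\det(\varphi,\varphi_x,\varphi_y).
$$
As in \cite{M}, we use two general facts \cite{O,M1}: the mean curvature
vector of $\Sigma$ is $J\nabla\beta$, where $J$ is the complex structure,
and $\Sigma$ is Hamiltonian-minimal if and only if $\beta$ is harmonic in
the induced metric.

\begin{lemma}
For $j=1,2$,
$$
 \partial_j\beta=\sum_{k=1}^2
 \frac{\im\langle\partial_j\partial_k\varphi,\partial_k\varphi\rangle}
 {|\partial_k\varphi|^2}.
$$
\end{lemma}
{\it Proof of lemma 1.} Differentiate the determinant column by column.
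Since the columns are orthogonal, a column $e$ contributes
$\langle\partial_je,e\rangle/|e|^2$ to $\partial_j\log\det$. For
$e=\varphi$ this is zero. Now take imaginary parts. \eop

\section{Main Theorem}
\subsection{Baker--Akhiezer function}

Fix a compact connected Riemann surface $\Gamma$ of genus $g$ and
disjoint effective divisors $\gamma$ and $R$ of degrees $g+l$ and
$l\ge0$. Fix distinct points $P_1,P_2,Q_1,Q_2,Q_3,r$ outside these
divisors, and local parameters $w_j=1/k_j$ centred at $P_j$. The
\emph{Baker--Akhiezer function} $\psi(u,P)$ is defined by three
properties.

{\bf 1)} Near $P_j$ we have $\psi=e^{u_j/w_j}\chi_j(u,w_j)$, where
$$
 \chi_j(u,w)=f_j(u)+g_j(u)w+\dots
$$
is holomorphic in $w$.

{\bf 2)} Away from $P_1,P_2$ it is meromorphic, with divisor
$(\psi)\ge R-\gamma$.

{\bf 3)} $\psi(u,r)=d$, a given nonzero constant.

For data in general position and $u$ outside a proper analytic subset,
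such a function exists, is unique, and depends analytically on $u$ (see
\cite{K}). This is the setting of \cite{M}. We work on any domain $D$
where these properties hold and $f_1f_2\ne0$. The last condition removes
only points where the map constructed below is not an immersion; see
(\ref{gram}).

\subsection{Lagrangian immersions}

The next two hypotheses collect the assumptions of Theorem 1, Corollary 1
and Lemma 6 of \cite{M}.

{\bf (A)} There are a holomorphic involution $\sigma$ and an
antiholomorphic involution $\mu$ of $\Gamma$, both fixing $P_1,P_2,r$,
such that
$$
 w_j\circ\sigma=-w_j,\quad w_j\circ\mu=\bar w_j,\quad
 \mu\gamma=\gamma,\quad \mu R=R,
$$
and $\tau=\sigma\mu$ fixes each $Q_n$.

{\bf (B)} There is a meromorphic 1-form $\Omega$ with divisor
$$
 (\Omega)=\gamma+\tau\gamma+P_1+P_2-Q_1-Q_2-Q_3-r-R-\tau R
$$
and with $\Res_{Q_n}\Omega>0$, $\Res_r\Omega<0$.

Note that (A) gives $\tau\gamma=\sigma\gamma$, $\tau R=\sigma R$ and
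$\sigma Q_n=\mu Q_n$. Put
$$
 d=(-\Res_r\Omega)^{-1/2},\qquad
 \varphi^n(u)=(\Res_{Q_n}\Omega)^{1/2}\,\psi(u,Q_n),\quad n=1,2,3,
$$
and define the constants $c_1,c_2$ and $a_1=a$, $a_2=b$ by the expansions
\begin{equation}\label{Om}
 \Omega=(c_jw_j+ia_jw_j^2+\dots)\,dw_j\quad\text{at }P_j.
\end{equation}

\begin{lemma}
Under (A) and (B) the functions $f_j$ are real, and for $u,v\in D$,
$\xi=u-v$, we have, locally uniformly,
\begin{equation}\label{key}
 \langle\varphi(u),\varphi(v)\rangle=1-\sum_{j=1}^2 f_j(u)f_j(v)
 \Bigl(\frac{c_j}{2}\xi_j^2+\frac{ia_j}{6}\xi_j^3\Bigr)+O(|\xi|^4).
\end{equation}
\end{lemma}
{\it Proof of lemma 2.} The function $\overline{\psi(u,\mu P)}$ has
properties 1)--3), so it equals $\psi(u,P)$. Hence the $f_j$ are real and
$\psi(u,\sigma Q_n)=\overline{\psi(u,Q_n)}$.

Consider the form
$$
 \psi(u,P)\,\psi(v,\sigma P)\,\Omega .
$$
By 2) and (B) it is holomorphic outside the six marked points. Its
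residues at $Q_1,Q_2,Q_3$ add up to
$\langle\varphi(u),\varphi(v)\rangle$, and its residue at $r$ is
$d^2\Res_r\Omega=-1$. Near $P_j$, with $w=w_j$, it equals
$$
 e^{\xi_j/w}\bigl(f_j(u)f_j(v)+G_jw+\dots\bigr)
 \bigl(c_jw+ia_jw^2+\dots\bigr)\,dw,
$$
where $G_j=g_j(u)f_j(v)-f_j(u)g_j(v)=O(|\xi|)$. We have
$$
 \Res_{w=0}\,e^{\xi_j/w}w^{m-1}dw=\frac{\xi_j^m}{m!},
$$
and by Cauchy's estimates the terms with $m\ge4$ contribute $O(|\xi|^4)$
in total. So does the term $c_jG_j\xi_j^3/6$. The residue at $P_j$ is
therefore
$$
 f_j(u)f_j(v)\Bigl(\frac{c_j}{2}\xi_j^2+\frac{ia_j}{6}\xi_j^3\Bigr)
 +O(|\xi|^4).
$$
The residue theorem holds for arbitrary isolated singularities, so the
six residues add up to zero. This is (\ref{key}). \eop

\begin{corollary}
The constants $c_j$ are positive, the constants $a_j$ are real, and
\begin{equation}\label{gram}
 \langle\varphi,\varphi\rangle=1,\qquad
 \langle\partial_j\varphi,\varphi\rangle=0,\qquad
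 \langle\partial_j\varphi,\partial_k\varphi\rangle=c_jf_j^2\delta_{jk},
\end{equation}
\begin{equation}\label{cubic}
 \im\langle\partial_j\partial_k\varphi,\partial_m\varphi\rangle=
 \begin{cases}a_jf_j^2&\text{if }j=k=m,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, ${\cal H}\circ\varphi$ is an immersed Lagrangian surface
$\Sigma$ with metric $c_1f_1^2dx^2+c_2f_2^2dy^2$.
\end{corollary}
{\it Proof of corollary 1.} The remainder in (\ref{key}) is smooth in
$(u,v)$ and is $O(|u-v|^4)$, so its derivatives of order at most three
vanish at $u=v$. Apply $1$, $\partial_{u_j}$ and
$\partial_{u_j}\partial_{v_k}$ to (\ref{key}) and set $u=v$. This gives
(\ref{gram}), and hence $c_j>0$.

Exchanging $u$ and $v$ conjugates the left side of (\ref{key}) and
replaces $\xi$ by $-\xi$. Comparing the cubic terms gives $a_j=\bar a_j$.
Now apply $\partial_{u_j}\partial_{u_k}\partial_{v_m}$ to the imaginary
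part of (\ref{key}) and set $u=v$. This gives (\ref{cubic}). \eop

Replacing $w_j,u_j$ by $\sqrt{c_j}\,w_j,\sqrt{c_j}\,u_j$ achieves
$c_1=c_2=1$. This is the normalization in which the theorem is stated in
\cite{M}.

\subsection{Hamiltonian-minimal Lagrangian immersions}

The remaining hypothesis is that of Lemma 5 of \cite{M}.

{\bf (C)} There is a meromorphic 1-form $\omega$ with
$$
 (\omega)=\gamma+\sigma\gamma-P_1-P_2-R-\sigma R,\qquad
 \Res_{P_1}\omega+\Res_{P_2}\omega=0.
$$

Theorem 2 of \cite{M} is the following statement, with (C) assumed
throughout and with $\sigma Q_n=Q_n$ in the last part.

\begin{theorem}
Assume (A) and (B), and normalize $c_1=c_2=1$.
\begin{enumerate}
\item The Lagrangian angle of $\Sigma$ is $\beta=ax+by+c$, with a real
constant $c$.
\item If (C) holds, then the metric of $\Sigma$ is $f_1^2(dx^2+dy^2)$ and
$\Sigma$ is Hamiltonian-minimal.
\item If $\sigma$ permutes $Q_1,Q_2,Q_3$, in particular if it fixes each
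of them, then $a=b=0$ and $\Sigma$ is minimal.
\end{enumerate}
\end{theorem}
{\it Proof of theorem 1.} 1. Substituting (\ref{gram}) and (\ref{cubic})
into lemma 1 gives $\partial_j\beta=a_j/c_j=a_j$.

2. In the form $\psi(u,P)\psi(u,\sigma P)\,\omega$ the exponentials
cancel, and the only poles are simple poles at $P_1$ and $P_2$. Hence
$$
 f_1^2\Res_{P_1}\omega+f_2^2\Res_{P_2}\omega=0.
$$
The two residues of $\omega$ are nonzero and opposite, so $f_1^2=f_2^2$.
The Laplacian of $\Sigma$ is then $f_1^{-2}(\partial_x^2+\partial_y^2)$,
which annihilates $\beta$.

3. The forms $\sigma^*\Omega$ and $\Omega$ have the same divisor and the
same nonzero residue at $r$, so they are equal. Substituting $-w_j$ for
$w_j$ in (\ref{Om}) gives $a_j=-a_j$. Thus $\beta$ is constant and the
mean curvature vanishes. \eop

{\bf Remark.} The left side of (\ref{cubic}) is the scalar product of
$h(\partial_j,\partial_k)$ with $J\partial_m$, where $h$ is the second
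fundamental form of $\Sigma$. So $h(\partial_1,\partial_2)=0$ and
$h(\partial_1,\partial_1)\perp h(\partial_2,\partial_2)$. By the Gauss
equation, (A) and (B) force $\Sigma$ to have curvature $1$; in particular
it is never an immersed torus. If $a=b=0$, it is totally geodesic.

\section{Examples}
\subsection{Smooth spectral curves}

The hypotheses of parts 1 and 3 of the theorem can be met on a smooth
curve. Take
$$
 \eta^2=z(z-1)(3-z),\qquad \sigma(z,\eta)=(z,-\eta),\qquad
 \mu(z,\eta)=(\bar z,\bar\eta),
$$
$$
 P_1=\infty,\quad w_1=z/\eta,\qquad P_2=(3,0),\quad w_2=\eta,\qquad
 \gamma=(2,\sqrt2),\quad R=0,
$$
$$
 r=(0,0),\quad Q_1=(1,0),\quad Q_{2,3}=(4,\pm i\sqrt{12}),\qquad
 \Omega=\frac{(z-2)\,dz}{z(z-1)(z-4)}.
$$
The form $\Omega$ has the divisor required in (B), and its residues at
$r,Q_1,Q_2,Q_3$ are $-1,\frac23,\frac16,\frac16$. At $u=0$ the only
function with properties 1)--3) is $\psi\equiv1$, so a small disc about
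the origin serves as $D$.

For part 2 there is an obstruction. It is an instance of the known fact
that the Veselov--Novikov condition allows $\sigma$ only two fixed points
(see \cite{L}).

\begin{proposition}
On a smooth connected curve, (A) and (C) cannot both hold.
\end{proposition}
{\it Proof of proposition 1.} The forms $\sigma^*\omega$ and $\omega$
have the same divisor and the same nonzero residue at $P_1$, so they are
equal. The nontrivial involution $\sigma$ has derivative $-1$ at its
fixed point $r$. Hence $\omega$, which is regular at $r$, vanishes there.
But $r$ does not occur in $(\omega)$. \eop

The examples in \cite{M} do not contradict this. In section 4.1 of that
paper $\sigma$ does not fix $r$. Its sections 4.2 and 4.3 presuppose a
form with $\sigma^*\omega=-\omega$, which a simple pole at $P_1$ rules
out.

\subsection{A reducible spectral curve: a Hamiltonian-minimal surface}

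The proof of part 2 uses only the inequality
$(\omega)\ge\gamma+\sigma\gamma-P_1-P_2-R-\sigma R$ and the fact that the
residues at $P_1,P_2$ are nonzero and opposite. On a reducible curve, of
the kind used in \cite{M2}, this allows $\omega$ to vanish on the
component containing $r$, and the obstruction disappears.

Take two copies $\Gamma_1,\Gamma_2$ of $\CP^1$ with coordinates $z,t$,
and glue $z=\pm1$ to $t=\pm1$. Let $\sigma$ change the sign of each
coordinate and let $\mu$ conjugate it. Fix $q>1$ and put $p=q-1/q$. On
$\Gamma_1$ take
$$
 P_1=\infty,\quad w_1=1/z,\qquad P_2=0,\quad w_2=z,\qquad
 Q_1=iq,\quad Q_2=-i/q.
$$
On $\Gamma_2$ take $Q_3=ip/2$, $r=\infty$, and let $\gamma$ be the point
$t=0$. Let $l=0$ and
$$
 \Omega|_{\Gamma_1}=\frac{z\,dz}{(1-z^2)(z^2-ipz+1)},\qquad
 \Omega|_{\Gamma_2}=\frac{t^2\,dt}{(t^2-1)(2t-ip)},
$$
$$
 \omega|_{\Gamma_1}=\frac{dz}{z},\qquad \omega|_{\Gamma_2}=0.
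$$
Then $c_1=c_2=1$ and $a=b=p$. The residues of $\Omega$ at $Q_1,Q_2,Q_3,r$
are
$$
 \frac1{p^2+4},\quad \frac1{p^2+4},\quad \frac{p^2}{2(p^2+4)},\quad
 -\frac12 .
$$
With $s=x+y$, the unique function with properties 1)--3) that takes equal
values at glued points is
$$
 \psi|_{\Gamma_1}=\frac{\sqrt2\,e^{xz+y/z}}{\cosh s},\qquad
 \psi|_{\Gamma_2}=\sqrt2\Bigl(1+\frac{\tanh s}{t}\Bigr).
$$
The residues of $\Omega$ at $z=\pm1$ and at $t=\pm1$ are
$-1/(4\mp2ip)$ and $1/(4\mp2ip)$. So when the residue theorem is applied
on both components, the contributions of the glued points cancel. The
proofs of lemma 2 and of parts 1 and 2 of the theorem are otherwise
unchanged. Therefore
$$
 \varphi=\frac{1}{\sqrt{p^2+4}}\left(
 \frac{\sqrt2\,e^{i(qx-y/q)}}{\cosh s},\
 \frac{\sqrt2\,e^{i(qy-x/q)}}{\cosh s},\ p-2i\tanh s\right)
$$
defines a Hamiltonian-minimal surface that is not minimal. Its metric is
$2(dx^2+dy^2)/\cosh^2 s$ and its angle is $\beta=p(x+y)+c$. The surface
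itself is not claimed to be new: Hamiltonian-minimal Lagrangian surfaces
of curvature $1$ are studied in \cite{CD,CGZ}.

\subsection{A normalization point not fixed by $\sigma$: Clifford tori}

The method also covers the situation of \cite[section 4.1]{M}, which lies
outside the theorem. Keep (A) and (B), but ask only that $\tau$ fix $r$.
By uniqueness, $\overline{\psi(u,\mu P)}$ is now a multiple of
$\psi(u,P)$. Hence $f_2/f_1$ and $g_j/f_j$ are real, although
$\theta=\arg f_1$ may vary.

Repeat the proof of lemma 2 with the form
$\psi(u,P)\overline{\psi(v,\tau P)}\,\Omega$. The coefficient
$G_j=g_j(u)\overline{f_j(v)}-f_j(u)\overline{g_j(v)}$ still vanishes at
$u=v$, so (\ref{key}) holds with $\overline{f_j(v)}$ in place of
$f_j(v)$. As before, $c_j>0$, the $a_j$ are real, and (\ref{gram}) holds
with $|f_j|^2$. For $c_1=c_2=1$ we get
$$
 \im\langle\varphi(u),\varphi(v)\rangle=
 -\sum_{j=1}^2|f_j(u)|^2
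 \Bigl(\frac{a_j}{6}\xi_j^3+\frac12\xi_j^2\,d\theta(\xi)\Bigr)
 +O(|\xi|^4),
$$
and lemma 1 gives
$$
 \beta=ax+by+4\theta+c.
$$
For $\Gamma=\CP^1$ with imaginary $r$ one has
$\psi=d\,e^{x(z-r)+y(1/z-1/r)}$. Then $f_1=f_2$, and $\theta$ is linear
and nonconstant. This recovers the Hamiltonian minimality of the Clifford
tori. It also shows that the assumption on $r$ cannot be dropped from
part 1 of the theorem.

\end{document}
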